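\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Geodesics and gravitons beyond the leading quantum correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graviton fluctuations modify the motion of a test particle around a mass $M$.
The known correction is of order $\hbar G^2M/r^3$. We compute the next one, of
order $\hbar G^3M^2/r^4$, including its constant term. The result is independent
of the gauge fixing and contains a Bethe logarithm, so it is nonlocal in time.
We obtain the quantum correction to the Hamiltonian of any bound orbit through
next-to-leading order, and a closed form for the energy of circular orbits.
\end{abstract}

\maketitle

\section{INTRODUCTION}

At distances much larger than the Planck length, General Relativity is a
predictive effective quantum field theory \cite{Don}. Its simplest predictions
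concern a light particle of mass $m$ moving near a heavy mass $M$. They cannot be
read off from the mean metric, which depends on the gauge chosen for the
gravitons. Dalvit and Mazzitelli \cite{DM} showed, in the Newtonian limit, that
this dependence cancels once the coupling of the particle to the fluctuations is
included. Their analysis was extended to general parametrizations, and a
numerical factor corrected, in \cite{PMS}.

When the recoil of the masses is also included, the quantum correction to the
potential is $-41\hbar G^2Mm/10\pi r^3$ \cite{BDH}. This term is now known for all
velocities \cite{DHRV,DPV,JPS}. Gauge invariant relational observables have been
computed at the same order \cite{FRV}.

All these quantum corrections are linear in $M$. On a bound orbit, however,
$v^2\sim GM/r$, so their velocity dependent part is comparable to the term of
order $\hbar G^3M^2m/r^4$. That term belongs to the two loop scattering amplitude
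and, to our knowledge, has not been computed. For matter loops, contributions of
this order have been obtained from the trace anomaly or from an ansatz for the
stress tensor \cite{Fec}, and far field mode sums have been evaluated at first
order in $M$ \cite{Car}.

In this paper we compute the missing term for gravitons. We work on the
Schwarzschild background, where it is a one loop effect. We first show that,
given the known result linear in $M$, it is enough to consider radial motion. The
problem then separates into multipoles, which we evaluate and sum exactly.
Gravitons with frequencies close to the orbital one need a separate treatment,
modeled on Bethe's calculation of the Lamb shift \cite{Bethe} (for other
gravitational analogues see \cite{Lamb}). The final results are
Eqs.~(\ref{final}) and (\ref{energy}).

\section{THE ONE LOOP EFFECTIVE ACTION FOR THE TEST PARTICLE}

We take $M$ to be a structureless point mass, with background
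metric\footnote{The signature is $(-+++)$ and $\hbar=c=1$. We keep terms linear
in $m$ and in $\hbar$, and orbital actions are large compared with $\hbar$.
Euler's constant is $\gamma_E$.}
\begin{equation}
ds^2=f(-dt^2+dr_*^2)+r^2d\Omega^2,\qquad f=\frac{dr}{dr_*}=1-x,\qquad
x=\frac{2GM}{r}.
\end{equation}
The gravitons are in their ground state. For a geodesic with energy $m\gamma$ and
angular momentum $J$ we write $p^2=\gamma^2-1$, $u=dr/d\tau$ and $u_\perp=J/mr$,
so that $u^2=p^2+x-fu_\perp^2$.

Let $g+h+h^{(2)}$ solve the vacuum equations to second order in a graviton mode
$h$. The part of the on-shell one loop effective action that is linear in $m$ is
the vacuum average of the geodesic action in this metric,
\begin{equation}
\Delta S=m\int d\tau\,\Big\langle \tfrac12h^{(2)}_{uu}+\tfrac18h_{uu}^2
+\tfrac12\,\delta\Gamma_{uu}\cdot(\partial_\tau^2+{\cal E})^{-1}
\delta\Gamma_{uu}\Big\rangle .
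\label{action}
\end{equation}
A subscript $u$ denotes contraction with the four-velocity, ${\cal E}$ is the
background tidal matrix, and $\delta\Gamma_{uu}$ is the perturbed connection
projected orthogonally to the path. The first term contains the solution of the
semiclassical Einstein equations. The second is the coupling considered in
\cite{DM}. The third is the classical recoil of the particle in the fluctuating
field.

A change of gauge or of field variables alters $g+h+h^{(2)}$ at most by a
diffeomorphism, and this changes the length of a geodesic only by endpoint terms.
In an invariant quantity of this kind the ghosts cancel the unphysical
polarizations \cite{Fey}. The contribution of each frequency $\omega$ and
multipole $l\geq2$ to Eq.~(\ref{action}) is therefore gauge fixing independent, up
to a total derivative. We may evaluate it in the Regge-Wheeler gauge.

We divide the modes at a frequency $\omega_c$ with $v/r\ll\omega_c\ll1/r$. Powers
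of $\omega_c$ cancel between the two parts and will be omitted. For
$\omega>\omega_c$ the inverse operator in Eq.~(\ref{action}) can be expanded in
$1/\omega$, which gives a local action
\begin{equation}
\Delta S_>=\frac{Gm}{2\pi}\int\frac{d\tau}{r^2}\,F(x,u^2,u_\perp^2).
\label{local}
\end{equation}
Here $F$ is a power series whose coefficients may contain $\ln\omega_cr$. On a
geodesic,
\begin{equation}
r^2\frac{d}{d\tau}\frac{u\,u_\perp^{2i}x^j}{r}=u_\perp^{2i}x^j
\left[\left(1-\tfrac32x\right)u_\perp^2-\tfrac12x-(2i+j+1)u^2\right].
\end{equation}
These identities, and their analogues with a logarithm, remove all dependence on
$u_\perp$ at fixed $\gamma$, as in the isotropic gauge of \cite{CRS}. Thus $F$ is
equivalent to a function of $x$ and $\gamma$.

Through first order in $M$ the low frequency response of the particle is a finite
sum of powers of $\omega$, so $F$ can be read off from scattering. The term $x^0$
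vanishes by translation invariance. The term $x^1$ follows from the published one
loop amplitude \cite{DHRV,DPV,JPS}. If the tree amplitude is
$16\pi GM^2m^2(2\gamma^2-1)/{\bf q}^2$, its real nonanalytic quantum part is
$-8G^2M^2m^2\Phi\ln{\bf q}^2$, with\footnote{The factor $\gamma$ in the first term
is absent from Eq.~(3.24) of \cite{DPV}. It is needed to obtain the static limit
of \cite{BDH,JPS}.}
\begin{equation}
\Phi=\frac{\gamma(2\gamma^2-1)(6\gamma^2-7)\,{\rm arccosh}\,\gamma}{p^3}
-\frac{18\gamma^4-49\gamma^2+1}{30p^2}=\frac{41}{10}+\frac{193}{15}p^2+\ldots
\end{equation}
Writing $\simeq$ for equality up to total derivatives, we have
\begin{equation}
F\simeq\left(\frac{41}{10}+\frac{193}{15}p^2\right)x+Cx^2+{\cal O}(v^6).
\label{normal}
\end{equation}

To find $C$ we set $u_\perp=0$. We also regulate the frequency integrals with a
factor $\omega^\delta$, which multiplies the integrand of Eq.~(\ref{local}) by
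$r^{-\delta}$. Since $du/d\tau=-x/2r$, the total derivatives give
\begin{equation}
u^2x^j\simeq-\frac{x^{j+1}}{2(j+1+\delta)},\qquad
u^4\simeq\frac{3x^2}{4(1+\delta)(2+\delta)}.
\label{rules}
\end{equation}
For radial motion $F$ therefore has a unique reduced form
$F_0+F_1x+F_2x^2+\ldots$. In Eq.~(\ref{normal}) we have $p^2x\simeq-5x^2/4$, so
\begin{equation}
C=F_2+\frac{193}{12}.
\label{CF}
\end{equation}

\section{HIGH FREQUENCY GRAVITONS: A SINGLE MULTIPOLE}

We use the abbreviations
\begin{equation}
\Lambda=l(l+1),\qquad U=\Lambda-2,\qquad N=\Lambda U,\qquad \epsilon=3/U.
\end{equation}
Each harmonic is described by a master field with a potential $V$ \cite{RW}. We
rotate to imaginary frequency $\xi$, so that $\partial_t\to\pm\xi$ on the two
factors of a bilinear. Let ${\cal G}$ be the Green function of
$-\partial_{r_*}^2+\xi^2+V$. All vacuum averages follow from the moments
\begin{equation}
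M_k=2\int_0^\infty d\xi\,\xi^{2k+\delta}{\cal G}(r,r;\xi)
=r^{-2k-\delta}\sum_j\mu_j(k)x^j,
\end{equation}
defined by analytic continuation in $\delta$. A canonically normalized field has
mean square $M_0/2\pi$. The rotation also produces a factor $\cos(\pi\delta/2)$,
which is irrelevant because all poles in $\delta$ are simple.

The moments are computed in Appendix A. We write $\lambda=\mu_0(0)$,
$1-c=\mu_1(0)$ and $q=\mu_2(0)$. Of these only
$\lambda=-1/\delta+{\cal O}(1)$ has a pole. The results involve
\begin{equation}
X=\frac{2}{2l+1}\sum_{j>l}\frac1{j^2},\qquad Y=2\sum_{j>l}\frac1{j^3},\qquad
Z=\frac{X+4}{4\Lambda-3}.
\end{equation}

We begin with the backreaction. Let one harmonic produce the mean density and
radial pressure
\begin{equation}
4\pi r^2(\rho+p_r)=\frac{f{\cal A}(x)}{2\pi r^{2+\delta}},\qquad
4\pi r^2(\rho-p_r)=\frac{{\cal B}(x)}{2\pi r^{2+\delta}}.
\end{equation}
Write the mean metric as $-e^{2\varphi}\bar f\,dt^2+dr^2/\bar f+r^2d\Omega^2$,
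with $\bar f=f-2G\Delta M/r$. The Einstein equations are
$d\Delta M/dr=4\pi r^2\rho$ and $d\varphi/dr=4\pi Gr(\rho+p_r)/f$. Integrating
from infinity and inserting the solution in Eq.~(\ref{action}), we get
\begin{equation}
F^{\rm br}=\frac{\gamma^2}{f}\sum_j\frac{{\cal A}_jx^j}{2+j+\delta}
-\frac{\gamma^2+u^2}{2f^2}\sum_j\frac{(f{\cal A}+{\cal B})_jx^j}{1+j+\delta},
\end{equation}
where the subscript $j$ selects the coefficient of $x^j$. By Eq.~(\ref{rules}),
\begin{equation}
F_2^{\rm br}=-\frac\delta8{\cal A}_0-\frac{3-\delta}{72}{\cal A}_1
+\frac{12-\delta}{144}{\cal A}_2-\frac\delta4{\cal B}_0-\frac18{\cal B}_1
-\frac{3-\delta}{18}{\cal B}_2 .
\label{br}
\end{equation}

The odd parity modes can be parametrized as a Kaluza-Klein vector on the $(t,r)$
plane. A particle with $J=0$ does not couple to this vector, so only the
backreaction contributes. The same is true of the tensor modes, which exist in
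more than four dimensions \cite{KI} and will be needed in dimensional
regularization. After dualizing the vector, the actions on any spherical
background are
\begin{equation}
S_\pm=-\frac12\int d^2x\sqrt{-g}\;r^{\pm2}
\left[(\nabla\phi)^2+\frac{\Lambda-1\pm1}{r^2}\,\phi^2\right].
\end{equation}
The upper sign refers to tensor modes and the lower one to odd modes. The
canonical field $r^{\pm1}\phi$ has $V=f(\Lambda+\beta x)/r^2$, with
$\beta=-1\pm2$. The stress tensor is given by
\begin{align}
{\cal A}&=\Theta/f^2+\lambda\mp1+(1\pm1)(1-c)x+(1\pm2)qx^2,\nonumber\\
{\cal B}&=(\Lambda-1\pm1)\left[\lambda+(1-c)x+qx^2\right],
\end{align}
where $\Theta=r^{2+\delta}(\frac12\partial_{r_*}^2M_0-VM_0-2M_1)$ equals
\begin{equation}
\Theta=-\frac\Lambda2+\left(\frac{\Lambda-\beta}2+\frac16\right)x
+\frac{2\Lambda q-(\Lambda-\beta)(1-c)+\beta}{4}\,x^2 .
\end{equation}
We have $c=\frac12$ for tensor modes and $c=\frac12-2/\Lambda$ for odd modes.
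Equation (\ref{br}) then yields
\begin{align}
F_2^{\rm ten}&=\Pi^{\rm ten}(\Lambda)-\frac U8\left(q^{\rm ten}-\frac14\right),
&\Pi^{\rm ten}(\Lambda)&=\frac\Lambda8+\frac{13}{96},\\
F_2^{\rm odd}&=\Pi(\Lambda)-\frac U8\left(q^{\rm odd}-\frac14\right)
+\frac3{8\Lambda},&\Pi(\Lambda)&=\frac\Lambda8-\frac{35}{96},
\label{odd}
\end{align}
with
\begin{equation}
q^{\rm odd}=\frac1{32}-\frac6\Lambda-\frac2{\Lambda^2}
+\frac{60\Lambda+97}{128}X-\frac\Lambda4Y+\frac{675}{128}Z .
\end{equation}

For even parity all three terms of Eq.~(\ref{action}) contribute. This longer
calculation is given in Appendix B. For $l\geq3$ the result is
\begin{equation}
F_2^{\rm even}=F_2^{\rm odd}-\frac{9X+15Z}{16}+\frac7{8\Lambda^2}
-\frac{11}{24\Lambda}+\frac{121}{40U}-\frac9{8U^2}-\frac{16}{15(\Lambda-6)}.
\label{even}
\end{equation}
The pole at $l=2$ signals the sensitivity of the quadrupole to low frequencies.
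For that multipole the last term must be replaced by
\begin{equation}
\frac{32}{75}\left(\ln2\omega_cr+\gamma_E\right)-\frac{601}{750}.
\label{ltwo}
\end{equation}

\section{THE SUM OVER MULTIPOLES: DIVERGENCES}

For large $l$,
\begin{equation}
X=\frac1\Lambda-\frac1{3\Lambda^2}+\frac2{15\Lambda^3}+\ldots,\qquad
Y=\frac1\Lambda-\frac1{2\Lambda^2}+\frac1{3\Lambda^3}+\ldots
\end{equation}
Hence $q^{\rm ten}=\frac14+{\cal O}(\Lambda^{-3})$ and
$q^{\rm odd}=\frac14+3/\Lambda^2+\ldots$. In each family $F_2$ equals the
corresponding polynomial, $\Pi$ or $\Pi^{\rm ten}$, plus
${\cal O}(\Lambda^{-2})$.

We regulate the sum over $l$ by giving the sphere $n=2+\eta$ dimensions, with
$x\propto r^{1-n}$. The multiplicities are \cite{RO}
\begin{gather}
\sum_{l\geq0}d_l^{\rm even}s^l=\frac{1+s}{(1-s)^n},\nonumber\\
d_l^{\rm odd}=\frac{(n-1)\Lambda}{\Lambda+\eta}\,d_l^{\rm even},\qquad
d_l^{\rm ten}=\frac{\eta(n+1)(\Lambda-n)}{2(\Lambda+\eta)}\,d_l^{\rm even},
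\end{gather}
where now $\Lambda=l(l+n-1)$. Continuing from negative $n$, a polynomial in
$\Lambda$ summed with $d_l^{\rm even}$ over all $l\geq0$ gives zero, while
$\sum_{l\geq2}d_l^{\rm even}/\Lambda=-2/\eta+{\cal O}(1)$. As $\eta\to0$ we
therefore have, for any polynomial $P(\Lambda)$ and sums over $l\geq2$,
\begin{gather}
\sum d_l^{\rm even}P=-P(0)-3P(2),\qquad
\sum d_l^{\rm odd}P=P(0)-3P(2),\nonumber\\
\sum d_l^{\rm ten}P=6P(0).
\label{sumrules}
\end{gather}

A term $\eta/\Lambda$ in $F_2$ would be invisible in four dimensions and would
still contribute to the sum. We now show that $F_2$ has no $1/\Lambda$ term for
any $n$. By gauge independence we may use the DeWitt gauge for this purpose. Each
multipole is then a two dimensional theory with operators of Laplace type and
squared mass $\Lambda/r^2$, whose expansion for large $\Lambda$ is a
Schwinger-DeWitt expansion. The ultraviolet divergences of this theory, and hence
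its dependence on the frequency regulator, are confined to the orders $\Lambda$
and $\Lambda^0$. The term of order $1/\Lambda$ is local, covariant and scale
invariant. It consists of a worldline part with at most two derivatives and a bulk
part with at most four. The latter is evaluated on the metric perturbed by the
spherically averaged particle.

The worldline part is at most linear in $x$ and $u^2$, so it does not contribute
to $F_2$. Bulk terms containing the Einstein tensor reduce to worldline terms of
the same kind. The remaining bulk terms are $r^{-2}$ times a quadratic polynomial
in $x=1-(\nabla r)^2$. Up to further terms containing the Einstein tensor, they
are spanned by three total derivatives,
\begin{equation}
\nabla\cdot\frac{\nabla r}r=\frac{nx-1}{r^2},\qquad
\nabla\cdot\frac{x\nabla r}r=\frac{(2n-1)x^2-nx}{r^2},\qquad
{}^{(2)}\!R=\frac{n(n-1)x}{r^2}.
\end{equation}
Thus the $1/\Lambda$ term is absent. The same argument excludes
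$\Lambda\ln\Lambda$ and $\ln\Lambda$, whose coefficients are the two dimensional
divergences. Equations (\ref{odd}) and (\ref{even}) confirm both statements at
$n=2$.

It follows that the four dimensional results suffice. The polynomials contribute
\begin{equation}
6\,\Pi^{\rm ten}(0)-6\,\Pi(2)=\frac32 .
\label{poly}
\end{equation}
The remainders can be summed at $n=2$, where $d_l^{\rm ten}=0$. Their total,
$R_l=F_2^{\rm even}+F_2^{\rm odd}-2\Pi$, is
\begin{align}
R_l={}&\frac{NY}{16}-\frac{240N+388U+1827}{2048}X+\frac{1455}{2048}Z
+\frac{7U}{128}+\frac{93}{512}\nonumber\\
&-\frac1{8\Lambda^2}-\frac{53}{24\Lambda}+\frac{121}{40U}-\frac9{8U^2}
-\frac{16}{15(\Lambda-6)},
\end{align}
where the last term is omitted for $l=2$. We sum each term with weight $2l+1$ over
$2\leq l<L$, exchanging the order of summation in $X$, $Y$ and $Z$. Positive powers
of $L$ cancel in the total because the series converges. Dropping them, and
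writing $\ell=\ln L+\gamma_E$, we find for $L\to\infty$
\begin{align}
1&\to-4, & U&\to2,\nonumber\\
1/\Lambda&\to2\ell-\tfrac52, & 1/\Lambda^2&\to\tfrac14,\nonumber\\
1/U&\to2\ell-\tfrac{11}6, & 1/U^2&\to\tfrac{49}{108},\nonumber\\
1/(\Lambda-6)&\to2\ell-\tfrac{137}{60}, & X&\to2\ell+4-\tfrac23\pi^2,\nonumber\\
UX&\to-\tfrac{14}3\ell-\tfrac{41}9+\tfrac23\pi^2, &
NX&\to\tfrac85\ell+\tfrac{94}{75},\nonumber\\
NY&\to\tfrac83\ell+\tfrac49, & Z&\to2\ell-\tfrac83+\tfrac2{45}\pi^2 .
\end{align}
The terms in $\ell$ cancel, leaving
\begin{equation}
\sum_{l\geq2}(2l+1)R_l=\frac{\pi^2}2-\frac{6241}{1800}.
\label{rem}
\end{equation}

Finally we must include the counterterms. The only one that survives on a Ricci
flat background is the Gauss-Bonnet term (its coefficient is quoted in
\cite{DM,PMS}),
\begin{equation}
S_{\rm ct}=\frac{53}{720\pi^2\eta}\int d^{4+\eta}x\sqrt{-g}
\left(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2\right).
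\end{equation}
Its variation is of order $\eta$, so it leaves a finite effect, as it does in two
loop graviton scattering \cite{Bern}. Adding $\alpha$ times the Gauss-Bonnet
density to $R$ shifts $f$ by $\eta(1+\eta)\alpha x^2/r^2$ at first order
\cite{BD}. Here $\alpha=53G/45\pi\eta$, and the contribution to $F_2$ is
$-53/45$. Adding it to Eqs.~(\ref{poly}), (\ref{rem}) and five times
Eq.~(\ref{ltwo}), we obtain
\begin{equation}
F_2=\frac{\pi^2}2-\frac{4291}{600}
+\frac{32}{15}\left(\ln2\omega_cr+\gamma_E\right).
\label{F2}
\end{equation}

\section{LOW FREQUENCY GRAVITONS: THE LOG TERM}

Gravitons with $\omega<\omega_c$ have wavelengths much longer than the orbit. At
our order they couple to its traceless quadrupole moment $Q_{ij}$, and the orbit
can be taken to be Keplerian. Couplings quadratic in the graviton give only powers
of $\omega_c$. The quadrupole emission rate is $\frac25G\omega^5|Q_{ab}|^2$, so
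second order perturbation theory shifts the level $a$ by
\begin{equation}
\frac{G}{5\pi}\sum_b|Q_{ab}|^2\,{\rm P}\!\int_0^{\omega_c}
\frac{\omega^5d\omega}{\omega_{ab}-\omega}
=-\frac G{5\pi}\sum_b|Q_{ab}|^2\omega_{ab}^5\ln\frac{\omega_c}{|\omega_{ab}|},
\end{equation}
where $\omega_{ab}=E_a-E_b$ and powers of $\omega_c$ are again omitted.

For large actions ${\bf I}$, the matrix elements and frequencies become the
Fourier coefficients $Q_{\bf k}$ and frequencies $\omega_{\bf k}$ of the orbit,
evaluated at ${\bf I}-{\bf k}/2$. The leading terms cancel between ${\bf k}$ and
$-{\bf k}$. The next ones give the classical linear response contained in
Eq.~(\ref{action}),
\begin{equation}
\Delta H_<=\frac G{10\pi}\sum_{\bf k}{\bf k}\cdot\frac\partial{\partial{\bf I}}
\left(|Q_{\bf k}|^2\omega_{\bf k}^5\ln\frac{\omega_c}{|\omega_{\bf k}|}\right).
\label{low1}
\end{equation}
The same combination determines the classical radiative drift,
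$\dot{\bf I}=-\frac15G\sum{\bf k}\,|Q_{\bf k}|^2\omega_{\bf k}^5$.

We use the Delaunay actions $(I,J,J_z)$, for which the Kepler energy is
$-G^2M^2m^3/2I^2$ and the mean motion is $\Omega\propto I^{-3}$. Let $A_k$ and
$B_k$ be the coefficients of $e^{ik\Omega t}$ in $r^2e^{2i\phi}$ and $r^2$, with
$\phi$ the orbital angle. The harmonic $k\geq1$ produces the drift
\begin{align}
\dot I_k&=-\tfrac15Gm^2k^6\Omega^5
\left(\tfrac12|A_k|^2+\tfrac12|A_{-k}|^2+\tfrac13|B_k|^2\right),\nonumber\\
\dot J_k&=-\tfrac15Gm^2k^5\Omega^5\left(|A_k|^2-|A_{-k}|^2\right),
\end{align}
and leaves $J_z/J$ fixed. Equation (\ref{low1}) becomes
\begin{equation}
\Delta H_<=-\frac1{2\pi}\left[\sum_{k\geq1}D_k\ln\frac{\omega_c}{k\Omega}
+\frac{3\dot I}I\right],\qquad
D_k=\frac{\partial\dot I_k}{\partial I}
+\frac1J\frac{\partial(J\dot J_k)}{\partial J}.
\label{low2}
\end{equation}

The coefficient of the logarithm is the rate at which radiation contracts phase
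space, as for the damped oscillator \cite{CL}. With $G=M=1$, actions per unit mass
and $j=J/I$, the total drifts are \cite{Peters}
\begin{equation}
\dot I=-\frac{m(425-366j^2+37j^4)}{15J^7},\qquad
\dot J=-\frac{4m(15-7j^2)}{5I^3J^4}.
\end{equation}
They give $\sum D_k=-64m(3-j^2)/15I^3J^5$. The time average of $r^{-4}$ is
$\overline{r^{-4}}=(3-j^2)/2I^3J^5$, and so
\begin{equation}
-\frac1{2\pi}\sum_kD_k=\frac{64}{15\pi}\,G^3M^2m\;\overline{r^{-4}} .
\end{equation}
This cancels the $\ln\omega_c$ coming from Eq.~(\ref{F2}) for every eccentricity.
The two coefficients were obtained independently.

\section{QUANTUM CORRECTED ORBITS}

The quantum corrected geodesic equation is most simply written in Hamiltonian
form. At fixed actions, the first order change in the Hamiltonian is minus the
time average of the change in the Lagrangian. Combining Eqs.~(\ref{normal}),
(\ref{CF}), (\ref{F2}) and (\ref{low2}), and restoring $\hbar$, we find
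\begin{align}
\Delta H&=\overline{\frac{d\tau}{dt}\,{\cal V}}
+\frac\hbar{2\pi}\left[\sum_{k\geq2}D_k\ln k-\frac{3\dot I}I\right],\nonumber\\
{\cal V}&=-\frac{\hbar G^2Mm}{\pi r^3}\left\{\frac{41}{10}+\frac{193}{15}p^2
+\frac{GM}r\left[\pi^2+\frac{5359}{300}
+\frac{64}{15}\left(\ln2\Omega r+\gamma_E\right)\right]\right\}.
\label{final}
\end{align}
Here $r$ is the areal radius and the average is taken along the Schwarzschild
geodesic. The omitted terms are of relative order $v^4$, up to logarithms. The
quantum shifts of the radial and azimuthal frequencies are the derivatives of
$\Delta H$ with respect to the corresponding actions. They depend neither on the
gauge fixing nor on the coordinates.

For a nearly circular orbit of radius $r$ and eccentricity $e$,
\begin{equation}
A_1=-3er^2,\qquad A_2=\left(1-\tfrac52e^2\right)r^2,\qquad A_3=er^2,\qquad
B_1=-er^2 .
\end{equation}
Using $e^2=1-J^2/I^2$, at $e=0$ we get $\dot I/I=-32G^3M^2m/5r^4$ and
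\begin{equation}
(D_1,D_2,D_3)=\left(-\frac{25}{96},\,-6,\,\frac{243}{32}\right)\frac{\dot I}I,
\end{equation}
while the other $D_k$ vanish. Let $\Omega$ now be the angular frequency measured
at infinity and $v=(GM\Omega)^{1/3}$. Then $GM/r=v^2$, $p^2=-v^2+\ldots$ and
$d\tau/dt=(1-3v^2)^{1/2}$, so that
\begin{align}
\Delta H=-\frac{\hbar m\,v^6}{\pi GM^2}\bigg[\frac{41}{10}
+v^2\bigg(&\pi^2-\frac{1613}{150}+\frac{64}{15}(\ln v+\gamma_E)\nonumber\\
&-\frac{224}{15}\ln2+\frac{243}{10}\ln3\bigg)\bigg].
\end{align}
By a Legendre transformation, the change in the energy at fixed frequency is
$\Delta E=\Delta H-\Omega\,d\Delta H/d\Omega$. We arrive at
\begin{align}
\Delta E(\Omega)=\frac{\hbar m\,v^6}{\pi GM^2}\bigg[\frac{41}{10}
+v^2\bigg(&\frac{5\pi^2}3-\frac{33}2+\frac{64}9(\ln v+\gamma_E)\nonumber\\
&-\frac{224}9\ln2+\frac{81}2\ln3\bigg)\bigg].
\label{energy}
\end{align}
The first term corresponds to the potential of \cite{BDH}. The second is the new
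correction, and its coefficient is approximately $31.30+7.11\ln v$.

\section{CONCLUSIONS}

We have extended the gauge fixing independent description of a test particle
coupled to gravitons to second order in the mass of the source. The correction is
finite and contains no unknown parameter. Unlike the leading term, it depends on
the spectrum of the whole orbit. It is far too small to be observed, but it is a
prediction shared by any theory that reduces to General Relativity at low
energies. Loops of other massless fields, and the classical self-force, add to it
separately.

The calculation passes three checks. The $1/\Lambda$ terms cancel in each family,
as covariance requires. The cutoff $\omega_c$ cancels against a coefficient fixed
by the classical radiation rates. Finally, the same mode sum at first order in $M$
gives $41/10$ (Appendix C). The constant in Eq.~(\ref{F2}) has not been compared
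with an independent two loop calculation, which would be valuable.

It would be of interest to extend the result to comparable masses. The formulas
for a single multipole also hold before expanding in $M$, so they could serve as a
starting point for the strong field region.

\appendix

\section{MOMENTS OF THE RADIAL GREEN FUNCTIONS}

We write $r^2V=\Lambda+V_1x+V_2x^2+\ldots$. For tensor and odd modes,
$V_1=\beta-\Lambda$ and $V_2=-\beta$. For the Zerilli potential of the even modes,
$V_1=-\Lambda-3-4\epsilon$ and $V_2=3+10\epsilon+6\epsilon^2$.

The diagonal Green function is a product of two solutions, so it satisfies
\begin{equation}
\partial_{r_*}^3{\cal G}=4(\xi^2+V)\partial_{r_*}{\cal G}
+2{\cal G}\,\partial_{r_*}V .
\end{equation}
With $b=2k+j+\delta$, this gives
\begin{align}
-4(b+2)\mu_j(k+1)={}&(b+1)\left[4\Lambda-b(b+2)\right]\mu_j(k)\nonumber\\
&+(2b+1)\left[(b-1)(b+2)+2V_1\right]\mu_{j-1}(k)\nonumber\\
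&-b\left(b^2-4-4V_2\right)\mu_{j-2}(k).
\label{rec}
\end{align}
In flat space ${\cal G}=rI_{l+1/2}(\xi r)K_{l+1/2}(\xi r)$, and with
$\kappa=k+\delta/2$,
\begin{equation}
\mu_0(k)=\frac{\Gamma(l+1+\kappa)\,\Gamma(\frac12+\kappa)\,\Gamma(-\kappa)}
{2\sqrt\pi\,\Gamma(l+1-\kappa)} .
\label{flat}
\end{equation}

The recursion needs one further moment, which we take to be $M_{-1}$. Set $2GM=1$,
change variables to $r=R+c+c_1/R$, and write the master field as
$(f^{-1}dr/dR)^{1/2}\chi$. If we choose
\begin{equation}
2\Lambda c=V_1+2\Lambda-1,\qquad
(4\Lambda-3)c_1=V_2+2V_1+3\Lambda-\tfrac54-3\Lambda c^2,
\end{equation}
then through order $M^2$ the field $\chi$ obeys a Coulomb equation,
\begin{equation}
\frac{d^2\chi}{dR^2}=\left[\xi^2+\frac{2\xi^2}R
+\frac{\Lambda+c_2\xi^2}{R^2}\right]\chi,\qquad c_2=3-2c-2c_1 .
\end{equation}
Its Green function is known \cite{Hos}. With $\nu^2=1+4(\Lambda+c_2\xi^2)$,
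\begin{equation}
{\cal G}=\frac Rf\frac{dr}{dR}\int_0^\infty d\theta\,\tanh^{2\xi}(\theta/2)\,
e^{-2\xi R\cosh\theta}I_\nu(2\xi R\sinh\theta).
\end{equation}
We expand $\tanh^{2\xi}(\theta/2)$ and the index $\nu$ to second order in $\xi$.
The zeroth order is Eq.~(\ref{flat}). For the other terms we use
\begin{equation}
\int_0^\infty\frac{ds}{s^i}\,e^{-s\cosh\theta}I_\nu(s\sinh\theta)
=\frac{\tanh^\nu(\theta/2)}{\nu^i},\qquad i=0,1 .
\end{equation}
The $\theta$ integrals then produce $X$ and $Y$:
\begin{equation}
M_{-1}=\frac1f\frac{dr}{dR}\left[-\frac{R^2}\Lambda
-\left(R+\frac{c_2}2\right)X+\frac Y2\right].
\end{equation}
Together with Eq.~(\ref{rec}), this gives $\mu_1(0)=1-c$ and
\begin{align}
q&=\tfrac12c(1-c)-\tfrac32c_1+\tfrac14\Lambda(c_2X-Y),\nonumber\\
t_1\equiv\mu_1(-1)&=(2c-1)/\Lambda-X,\nonumber\\
t_2\equiv\mu_2(-1)&=(1-c)t_1-2q/\Lambda,\nonumber\\
t_3\equiv\mu_1(-2)&=-\frac1{4\Lambda-3}\left[2t_1+\frac{10(2+V_1)}{3N}\right].
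\label{moments}
\end{align}
We also need $t_4\equiv\mu_0(-3)$. It satisfies
$(U-4+\frac52\delta)t_4=-8/15N$ as $\delta\to0$. For $l=2$,
Eq.~(\ref{flat}) gives
\begin{equation}
t_4=-\frac2{225}\left(\frac1\delta+\frac{77}{40}-\gamma_E-\ln2\right).
\label{t4}
\end{equation}

\section{THE EVEN PARITY MODES}

We parametrize the metric as
$(g\,e^h)_{ab}dx^adx^b+r^2(1+K)d\Omega^2$. The field equations make $h_{ab}$
traceless, so we write $h_{tt}=h_{r_*r_*}=h$ and $h_{tr_*}=r\partial_tw$. Let a
prime denote $r\partial_{r_*}$, and define
\begin{equation}
z=\xi^2r^2,\qquad H=U+3x,\qquad a=1-\tfrac32x-3xf/H .
\end{equation}
In terms of the Zerilli-Moncrief function $r\psi$, the linearized equations
\cite{RW} read
\begin{align}
\psi'&=w-(a+f)\psi, & w'&=aw+\left(z+Uf+2x-\tfrac94x^2\right)\psi,\nonumber\\
K&=w+\tfrac12H\psi, & h&=w'-f(K-w).
\label{system}
\end{align}

The canonical field is $(N/64\pi G)^{1/2}r\psi$. We remove from every average the
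common factor $(16/N)\,G/2\pi r^{2+\delta}$, so that
$\av{z^k\psi^2}=\sum_j\mu_j(k)x^j$. Differentiating with the help of
Eq.~(\ref{system}), we get
\begin{align}
\av{z^k\psi w}&=\left[a-\tfrac12f(2k+\delta+x\partial_x)\right]\av{z^k\psi^2},
\nonumber\\
\av{z^kw^2}&=-f(1+2k+\delta+x\partial_x)\av{z^k\psi w}
-\av{z^k\left(z+Uf+2x-\tfrac94x^2\right)\psi^2}.
\label{bil}
\end{align}
Equations (\ref{system}) and (\ref{bil}) reduce every bilinear to the moments of
the Zerilli potential. We shall compute $W=\frac12NF_2^{\rm even}$.

We first treat the backreaction. With $r_a=\nabla_ar$, $j_a=\nabla^bh_{ab}$ and
$16\pi G=1$, the quadratic Lagrangian on a general spherical background is
\begin{align}
{\cal L}={}&-j^a\nabla_a(r^2K)+r\,r^ah_{ab}j^b
+\tfrac14r\,r^c\nabla_c(h_{ab}h^{ab})+\tfrac12r^2(\nabla K)^2\nonumber\\
&-2r^ah_{ab}\nabla^b(rK)+\tfrac14(2r^cr_c-\Lambda)h_{ab}h^{ab}.
\end{align}
A local rescaling of $g_{ab}$ gives ${\cal T}=r^2(p_r-\rho)$, and a rescaling of
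the radial length gives ${\cal P}=r^2p_r$. Let
$\vartheta=2+\delta+x\partial_x$, $y=\av{h^2+zw^2}/f^2$ and
$\Xi=\av{hK'+zwK}/f$. After using Eq.~(\ref{system}),
\begin{align}
{\cal T}={}&2(\vartheta-1)\left(fy-\Xi-2\av{Kh}\right)-\Lambda y,\nonumber\\
{\cal P}={}&\tfrac32\Xi
-\frac{\vartheta(f\Xi)+\av{h\,[\Lambda(K-w)-3xK]}}{2f}\nonumber\\
&+2\av{K(K'+h)}+f\vartheta y-\tfrac12(\Lambda+2)y .
\end{align}
Their expansions in $x$ have the coefficients
\begin{align}
{\cal T}_0={}&-\tfrac14\Lambda(N\lambda+U+1),\nonumber\\
{\cal T}_1={}&-\tfrac18U^3-\tfrac34U^2-\tfrac53U-\tfrac32,\nonumber\\
{\cal T}_2={}&-\tfrac92\lambda-\tfrac14N\Lambda q-\tfrac98U+\tfrac{27}4
+5\epsilon+3\epsilon^2-\tfrac3{2\Lambda},\nonumber\\
{\cal P}_0={}&-\tfrac18N(\Lambda+1)\lambda-\tfrac1{16}U^3-\tfrac38U^2
-\tfrac78U-\tfrac58,\nonumber\\
{\cal P}_1={}&\tfrac18N\lambda-\tfrac1{16}U^3-\tfrac16U^2-\tfrac16U
+\tfrac{15}8,\nonumber\\
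{\cal P}_2={}&\tfrac94\lambda-\tfrac1{16}(N-4U+28)Uq-\tfrac1{64}U^3
-\tfrac{11}{192}U^2+\tfrac{31}{96}U\nonumber\\
&-\tfrac{93}{16}+2\epsilon+\tfrac{21}4\epsilon^2+\tfrac{87}{8\Lambda}.
\end{align}
Inserting ${\cal A}=4(2{\cal P}-{\cal T})/Nf$ and ${\cal B}=-4{\cal T}/N$ in
Eq.~(\ref{br}), we obtain
\begin{equation}
W^{\rm br}=-\tfrac1{16}(N+12)Uq+\tfrac5{64}U^3+\tfrac{43}{192}U^2-\tfrac3{32}U
-\tfrac{19}{16}+\tfrac32\epsilon+\tfrac94\epsilon^2+\tfrac{27}{8\Lambda}.
\label{Wbr}
\end{equation}

We turn to the worldline terms. In $(t,r_*)$ components the velocity is
$(\gamma,u)/f$ and its unit normal, denoted by a subscript $n$, is
$(u,\gamma)/f$. Since $j_a=\nabla_aK$ on shell, the radial component of
$2\delta\Gamma_{uu}$ is ${\cal J}=\partial_\tau h_{un}-\nabla_nK$. The radial and
angular tidal eigenvalues are ${\cal E}_\parallel=-x/r^2$ and
${\cal E}_\perp=x/2r^2$. Including the quadratic part of $e^h$, the remaining
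terms of Eq.~(\ref{action}) contribute to $\frac12NF$ the average of
\begin{equation}
-h_{uu}^2+2h_{un}^2+{\cal J}\frac1{\partial_\tau^2+{\cal E}_\parallel}{\cal J}
+\Lambda\,\frac{h_{uu}}r\frac1{\partial_\tau^2+{\cal E}_\perp}\frac{h_{uu}}r .
\label{wl}
\end{equation}

On a mode, $\partial_\tau=\hat\xi+D$, where $\hat\xi=\gamma\xi/f$ and $D$
differentiates $r$ and $u$ along the path. The parts of the forces that are odd in
$\xi$ can be written as derivatives:
\begin{equation}
\frac{h_{uu}}r=\sigma_\perp+\partial_\tau s_\perp,\qquad
{\cal J}=\sigma_\parallel+\partial_\tau s_\parallel
+(\partial_\tau^2+{\cal E}_\parallel)\frac{(f+2u^2)rw}{\gamma f},
\end{equation}
where
\begin{align}
s_\perp&=\frac{2uw}f, &
r\sigma_\perp&=\frac{h+xw}f+\frac{2u^2(w-fK)}{f^2},\nonumber\\
s_\parallel&=\frac u\gamma\left[\frac hf+\frac{2\gamma^2(xw-fK)}{f^2}\right], &
\gamma r\sigma_\parallel&=-K'-\frac{xK}2+\frac{x(f+2u^2)w}f .
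\end{align}
Up to total derivatives, Eq.~(\ref{wl}) equals
${\cal W}_\parallel+\Lambda{\cal W}_\perp$, with
${\cal W}_\perp=\av{{\cal K}_\perp}$ and
\begin{equation}
{\cal W}_\parallel=-y+\Big\langle\frac{x(f+2u^2)^2w^2}{\gamma^2f^2}
-\frac{2(f+2u^2)wK'}{f^2}+\Big(s_\parallel+\frac{uK}\gamma\Big)^2
+{\cal K}_\parallel\Big\rangle .
\end{equation}
Here ${\cal K}$ is the quadratic form $(\partial_\tau^2+{\cal E})^{-1}$ evaluated
on $\sigma+\partial_\tau s$. We count $s$ and $rD$ as ${\cal O}(v)$ and set
$g=D\ln\hat\xi=-ux/rf$. Through order $v^4$,
\begin{align}
{\cal K}\simeq{}&-s^2
+\hat\xi^{-2}\left[\sigma^2-2\sigma(Ds-gs)+{\cal E}s^2\right]\nonumber\\
&-\hat\xi^{-4}\left[3(D\sigma)^2-8g\sigma D\sigma+{\cal E}\sigma^2
+2(D^2\sigma-{\cal E}\sigma)Ds+4{\cal E}sD\sigma\right]\nonumber\\
&+\hat\xi^{-6}\left[5(D^2\sigma)^2+4{\cal E}(D\sigma)^2
-6{\cal E}\sigma D^2\sigma+{\cal E}^2\sigma^2\right].
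\label{kernel}
\end{align}

We now insert Eq.~(\ref{bil}) and list the coefficients of $x^2$, $u^2x$ and
$u^4$. The $x^2$ and $u^2x$ terms from the last line of Eq.~(\ref{kernel}) are
given separately as $[\,*\,]$, already reduced to $x^2$ by Eq.~(\ref{rules}). For
${\cal W}_\perp$,
\begin{align}
[x^2]={}&-\tfrac94\lambda+\tfrac14(Nt_2+Uq)-\tfrac14(U^2+10U+6)t_1
-\tfrac18U(U-10)t_3\nonumber\\
&+\tfrac1{16}U-\tfrac{37}{48}+\tfrac{22+9\epsilon}{2N}-\tfrac8{3\Lambda},
\nonumber\\
[u^2x]={}&-9\lambda-\tfrac14U(U+16)t_1-\tfrac38U^2(2U+7)t_3+\tfrac54U
+\tfrac{199}{12}+\tfrac{54}N-\tfrac{57}{2\Lambda},\nonumber\\
[u^4]={}&\tfrac{17}3-\tfrac{52}{3\Lambda},\nonumber\\
[\,*\,]={}&\left(90-\tfrac{267}2\delta\right)t_4+\tfrac3N-\tfrac7{6\Lambda}.
\end{align}
For ${\cal W}_\parallel$,
\begin{align}
[x^2]={}&\tfrac14(3U+7)\lambda+\tfrac32Uq-\tfrac14(U-1)(Nt_2+Uq)
+\tfrac18\left[(2\Lambda+3)N-12\right]t_1\nonumber\\
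&-\tfrac14N(U+5)t_3+\tfrac1{16}U^2-\tfrac1{48}U+\tfrac{91}{16}
-\tfrac{98+45\epsilon}{2N}-\tfrac{41}{4\Lambda},\nonumber\\
[u^2x]={}&(3U-8)\lambda-\tfrac12N(U+5)t_1-\tfrac34N^2t_3+U^2-\tfrac53U
+\tfrac{45}4+\tfrac2\Lambda,\nonumber\\
[u^4]={}&3U-\tfrac72,\nonumber\\
[\,*\,]={}&(36-201\delta)t_4-\tfrac{15}4\lambda-\tfrac3{16}U+\tfrac{13}{15}
-\tfrac{129}{5N}-\tfrac{231}{20\Lambda}.
\end{align}
By Eq.~(\ref{rules}), each set enters $W$ through
$[x^2]-\frac18(2-\delta)[u^2x]+\frac38[u^4]+[\,*\,]$. The pole $\lambda$ cancels
in each. Adding Eq.~(\ref{Wbr}) and eliminating $t_2$, we find
\begin{align}
W={}&-\tfrac1{16}NUq+\tfrac3{16}N\Lambda t_1+\tfrac3{32}NU(4U+7)t_3
+(576-1227\delta)t_4\nonumber\\
&+\tfrac5{64}U^3-\tfrac{41}{192}U^2-\tfrac{125}{96}U-\tfrac{43}{10}
-\tfrac{557}{40\Lambda}-\tfrac{1581}{20N}.
\end{align}

The Zerilli and Regge-Wheeler potentials have the same $c_2$, and their values of
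$c$ differ by $-6/N$. Equation (\ref{moments}) then gives
\begin{equation}
q=q^{\rm odd}-\frac{\epsilon^2}2-\epsilon+\frac3\Lambda+\frac3{2\Lambda^2},\qquad
t_1=\frac2{\Lambda^2}-\frac6N-X .
\end{equation}
For $l\geq3$ we set $\delta=0$, and a partial fraction decomposition of $2W/N$
gives Eq.~(\ref{even}).

In that formula the $t_4$ term behaves near $l=2$ as
$-16/[15(\Lambda-6)]+8/9$. At $l=2$ its actual value is
$(48-\frac{409}4\delta)t_4$, with $t_4$ given by Eq.~(\ref{t4}). The pole is
infrared. Removing the frequencies below $\omega_c$ replaces $r^{-\delta}/\delta$
by $(r^{-\delta}-\omega_c^\delta)/\delta\to-\ln\omega_cr$. Subtracting $8/9$ from
the result gives Eq.~(\ref{ltwo}).

\section{THE LEADING COEFFICIENT AS A CHECK}

Here we summarize the same calculation at first order in $M$. It is not used in
deriving Eq.~(\ref{F2}). At $n=2$ it gives
\begin{equation}
F_1^{\rm ten}=\frac\Lambda3+\frac{11}{36},\qquad
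F_1^{\rm odd}=\frac\Lambda3-\frac{31}{36}+\frac1\Lambda,\qquad
F_1^{\rm even}=\frac\Lambda3-\frac{31}{36}-\frac1\Lambda .
\end{equation}
The argument of Sec.~IV allows $1/\Lambda$ terms in $F_1$. They cancel between the
two parities, but their parts of order $\eta$ are needed.

For tensor and odd modes we replace $r^{\pm2}$ by $r^{\pm n}$ in $S_\pm$, with
mass terms $\Lambda/r^2$ and $(\Lambda-n)/r^2$. The coefficients of $1/\Lambda$
become $-\eta/40$ and $1+107\eta/120$. The first, summed with scalar
multiplicities, gives the known value $\Phi(1)=1/20$ for a minimally coupled
scalar loop (see \cite{FRV}).

For even modes $K$ is the fractional perturbation of $r^n$, and the two
dimensional metric acquires the trace part $-\eta Kg_{ab}/n$. Equation
(\ref{system}) becomes
\begin{gather}
\psi'=w-\left(a+\tfrac n2f\right)\psi,\qquad
w'=\left(a-\tfrac\eta2f\right)w+(z+Uf+nx+\ldots)\psi,\nonumber\\
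K=\tfrac12(nw+H\psi),\qquad h=w'-fK+(n-1)fw,
\end{gather}
with $U=\Lambda-n$, $H=U+\frac12n(n+1)x$ and $a=\frac12[nf-(n-1)x]+H'/H$. Up to
terms of order $\eta U^0$ and $\eta^2$, the result is
\begin{equation}
\tfrac12\Lambda UF_1^{\rm even}=\tfrac16U^3+\tfrac{17}{72}U^2-\tfrac{25}{36}U
-\eta\left(\tfrac7{36}U^3+\tfrac{245}{432}U^2+\tfrac{4337}{2160}U\right).
\end{equation}
Its coefficient of $1/\Lambda$ in $F_1^{\rm even}$ is $-1-293\eta/120$.

By Eq.~(\ref{sumrules}) the polynomials contribute $3$. Since
$d_l^{\rm odd}/d_l^{\rm even}\to1+\eta$ at large $l$, the total is
\begin{equation}
F_1=3-\frac2\eta\left[(1+\eta)\left(1+\frac{107}{120}\eta\right)
-1-\frac{293}{120}\eta\right]\to\frac{41}{10},
\end{equation}
in agreement with \cite{BDH}.

\end{document}
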